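\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Stable solutions for boundary reactions]{Stable solutions for boundary reactions: classification in the plane, and convex domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stable harmonic functions satisfying $\de_\nu u=f(u)/\e$ on the boundary, for $f$ balanced and bistable and $\e$ small. Cabr\'e, C\'onsul, and Kurzke obtained such solutions, with two boundary vortices, from isolated local minimizers of a renormalized energy in simply connected planar domains. We extend their theorem to any number of vortices and to all smooth bounded planar domains. We also prove a converse, with no assumption on the energy, and a uniqueness theorem. In a generic domain, stable solutions are therefore in bijection with the local minimizers of the renormalized energy. Examples show that neither the additional vortices nor the genericity can be dispensed with.

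For $n\ge3$ we prove that the Casten--Holland and Matano theorem holds for boundary reactions in each uniformly convex domain of $\R^n$ when $\e$ is small. It fails if either the uniform convexity or the smallness of $\e$ is dropped.
\end{abstract}

\maketitle

\section{Introduction}

We first recall what is known about stable solutions in convex domains. We then state our results and reduce the main one to three propositions.

\subsection{Interior and boundary reactions in convex domains}

By a theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}, every stable solution of $-\Delta u=f(u)$ with zero Neumann data in a smooth bounded convex domain is constant. We consider the problem in which the reaction acts on the boundary:
\begin{equation}\label{pde}
\Delta u=0\quad\text{in }\Omega,\qquad \de_\nu u=\frac1\e f(u)\quad\text{on }\Gamma:=\de\Omega .
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded connected open set of class $C^\infty$. A solution is \emph{stable} if
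\[
\frac1\e\int_\Gamma f'(u)\phi^2\le\int_\Omega|\nabla\phi|^2\qquad\text{for all }\phi\in C^1(\overline\Omega).
\]
We assume that $f=-G'$, where
\begin{equation}\label{H1}
\begin{gathered}
G\in C^{2,\alpha}([-1,1]),\qquad G>0\text{ in }(-1,1),\\
G(\pm1)=G'(\pm1)=0<G''(\pm1).
\end{gathered}
\end{equation}
We extend $f$ affinely to a $C^{1,\alpha}$ function on $\R$. Solutions then belong to $C^{2,\alpha}(\overline\Omega)$ and take values in $[-1,1]$. The model case is $f(u)=u-u^3$.

C\'onsul \cite{Co} proved that stable solutions in a ball are constant, for every $f$. Nonconstant ones exist in dumbbells \cite{CoS}, and were observed numerically in the square \cite{CJ}. Cabr\'e, C\'onsul, and Kurzke \cite{CCK} (see also \cite{Ca}) showed that they exist in some convex planar domains. Their main theorem involves
\[
W_\Omega(p,q)=\frac2\pi\log\frac{|\varphi(p)-\varphi(q)|^2}{|\varphi'(p)||\varphi'(q)|},\qquad p\ne q\in\Gamma,
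\]
where $\varphi$ maps $\Omega$ conformally onto a disk or a half-plane.

\begin{theorem}[\cite{CCK}]\label{thm:CCK}
Assume \eqref{H1}. Let $\Omega\subset\R^2$ be simply connected and let $(p,q)$ be an isolated local minimizer of $W_\Omega$. Then, for small $\e$, problem \eqref{pde} has stable solutions converging in $L^2(\Gamma)$ to a $\pm1$-valued function which jumps exactly at $p$ and $q$.
\end{theorem}

This is a sufficient condition. It does not say whether other stable solutions exist, how many there are, or what happens when $n\ge3$.

\subsection{Main results}

Let $n=2$. We orient each component of $\Gamma$ and use arclength $s$ as parameter. A \emph{configuration} is a function $\chi:\Gamma\to\{-1,1\}$ with finitely many jumps $p_1,\dots,p_m$, called \emph{vortices}. Thus $\chi'=2\sum_jd_j\delta_{p_j}$ with $d_j=\pm1$. Let $K(s,t)$ be the inner normal derivative at $s$ of the Poisson kernel with pole $t$. The \emph{renormalized energy} of $\chi$ is
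\begin{equation}\label{defW}
W(\chi)=\lim_{\rho\to0}\Big(2\int_{\Gamma^+_\rho}\int_{\Gamma^-_\rho}K(s,t)\,ds\,dt-\frac{2m}\pi\log\frac1{2\rho}\Big),
\end{equation}
where $\Gamma_\rho^\pm$ consists of the points of $\{\chi=\pm1\}$ at arclength distance more than $\rho$ from the vortices. If $\Omega$ is simply connected, then $W=-\sum_{i<j}d_id_jW_\Omega(p_i,p_j)$. For two vortices this is $W_\Omega(p_1,p_2)$.

We regard $W$ as a function of the positions of the vortices, their number being fixed. We denote by $\cS$ the set of \emph{stable configurations}, meaning those with $\nabla W=0$ and $D^2W\ge0$. Such a configuration is \emph{nondegenerate} if $D^2W>0$. By convention, configurations without vortices are nondegenerate strict local minimizers.

For the converse of Theorem \ref{thm:CCK} we need $\pm1$ to be the only stable \emph{constant} solutions, that is,
\begin{equation}\label{H2}
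f'(t)>0\quad\text{whenever }t\in(-1,1)\text{ and }f(t)=0 .
\end{equation}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be any smooth bounded domain and assume \eqref{H1}.
\begin{enumerate}
\item[(a)] If $\chi$ is a strict local minimizer of $W$, then for all small $\e$ there are stable solutions $u_\e$ of \eqref{pde} with $u_\e\to\chi$ in $L^1(\Gamma)$.
\item[(b)] Conversely, assume \eqref{H2}. Every sequence of stable solutions with $\e\to0$ has a subsequence converging to some $\chi\in\cS$, in $L^1(\Gamma)$ and locally uniformly away from the vortices. Moreover, $|u_\e'|\rightharpoonup2\sum_j\delta_{p_j}$ as measures.
\item[(c)] If $\chi\in\cS$ is nondegenerate, any two sequences of stable solutions which converge to $\chi$ in $L^1(\Gamma)$, with the same parameters $\e\to0$, eventually coincide.
\end{enumerate}
\end{theorem}

Part (b) assumes no bound on the energy or on the number of transitions. The three parts together give an exact count.

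\begin{corollary}\label{cor:count}
Let $\Omega\subset\R^2$, and assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item[(a)] Suppose that all elements of $\cS$ are nondegenerate. Then $\cS$ is finite and, for small $\e$, problem \eqref{pde} has exactly $\#\cS$ stable solutions, one near each local minimizer of $W$. In particular, nonconstant stable solutions exist if and only if $W$ has a nonconstant local minimizer.
\item[(b)] The hypothesis of (a) is generic. For every $\Omega$ there is $N$ such that it holds in $(\mathrm{id}+P)(\Omega)$ for almost every small complex polynomial $P$ of degree at most $N$.
\item[(c)] If $\Omega$ is simply connected and $\Gamma$ is real analytic, then $\cS$ is finite and every local minimizer of $W$ is strict.
\end{enumerate}
\end{corollary}

One may hope that the criterion in (a) holds in every domain, or that it suffices to examine two vortices. Both statements are false. We call a domain \emph{uniformly convex} if all principal curvatures of its boundary are positive.

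\begin{theorem}\label{thm:ex}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item[(a)] For each $k\ge1$ there is a uniformly convex planar domain which has nonconstant stable solutions for all small $\e$, and in which every nonconstant element of $\cS$ has exactly $2k$ vortices. For $k\ge2$, the function $W_\Omega(p,q)$ has no local minimizer.
\item[(b)] If $f$ is odd, there is a uniformly convex planar domain which has nonconstant stable solutions for all small $\e$, although $W$ has no nonconstant local minimizer.
\end{enumerate}
\end{theorem}

Thus the gap between parts (a) and (b) of Theorem \ref{thm:main} is real. We do not determine which degenerate elements of $\cS$ are limits of stable solutions.

In \cite{CCK} there are domains with many stable solutions which approach a disk. We show that C\'onsul's theorem nevertheless persists in a neighborhood of the disk, in a stronger topology.

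\begin{theorem}\label{thm:disk}
Let $\psi$ map the unit disk conformally onto $\Omega$, and set $h(\theta)=\log|\psi'(e^{i\theta})|$ and $A=\max h''$.
\begin{enumerate}
\item[(a)] A stable configuration with $2k$ vortices satisfies $k^2\le A$. Hence, if $A<1$ and \eqref{H1}, \eqref{H2} hold, the only stable solutions for small $\e$ are $\pm1$. Both bounds on $A$ are optimal.
\item[(b)] If $A\le1/2$, every stable solution is constant, for every $f\in C^{1,\alpha}_{\rm loc}(\R)$ and every $\e>0$.
\end{enumerate}
\end{theorem}

We do not know whether $1/2$ can be replaced by $1$ in (b). Finally, in higher dimensions the picture is different.

\begin{theorem}\label{thm:high}
Let $n\ge3$ and assume \eqref{H1}.
\begin{enumerate}
\item[(a)] If $\Omega\subset\R^n$ is uniformly convex and \eqref{H2} holds, then for small $\e$ the only stable solutions of \eqref{pde} are $\pm1$.
\item[(b)] There is a smooth bounded convex domain of $\R^n$ which has nonconstant stable solutions for all small $\e$. For each such $\e$ there is also a uniformly convex domain with a nonconstant stable solution.
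\end{enumerate}
\end{theorem}

We now comment on earlier work. D\'avila, del Pino, and Musso \cite{DPM} constructed solutions of \eqref{pde} with many transitions in planar domains, without addressing their stability. Renormalized energies with several boundary vortices occur in micromagnetics \cite{Ku,IK}. Sonego \cite{So} states an existence result in elongated convex planar domains and asks about higher dimensions.\footnote{We do not use that result. Its proof relies on a bound $\mu_1\ge c/\operatorname{diam}\Omega$ for the first nonzero Steklov eigenvalue, which a linear test function contradicts in long rectangles.}

Our proofs do not use the energy expansion of \cite{CCK}, but they borrow several other ideas. That stability yields $BV$ bounds in nonlocal problems comes from Cinti, Serra, and Valdinoci \cite{CSV}; see \cite{FS,CCS} for reaction equations. Serfaty \cite{Se} passed stability to the renormalized energy in Ginzburg--Landau theory, and generic nondegeneracy in that theory is studied in \cite{LM}. Barriers made of layers appear in Gonz\'alez and Monneau \cite{GM}. Trapping a stable state between strict sub- and supersolutions is in the spirit of \cite{Ma,DH}. Uniqueness is proved by the sliding method \cite{BN}. Theorem \ref{thm:high}(a) adapts the Bochner argument used by Sire and Valdinoci \cite{SV} on products $M\times\R_+$.

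\subsection{Proof of the main theorem}

Here we state three propositions, valid for $n=2$ under \eqref{H1}, and deduce Theorem \ref{thm:main} from them.

Given $\chi$ and a small $x\in\R^m$, let $\chi_x$ be the configuration with vortices $p_j-d_jx_j$. Increasing $x_j$ enlarges the set $\{\chi_x=1\}$. We put
\[
F_j(\chi)=\tfrac12\,\de_{x_j}W(\chi_x)\big|_{x=0},\qquad M_{ij}(\chi)=\tfrac12\,\de_{x_i}\de_{x_j}W(\chi_x)\big|_{x=0}.
\]
In Section \ref{sec:W} we show that
\begin{equation}\label{coop}
M_{ij}=-2K(p_i,p_j)<0\qquad\text{for }i\ne j .
\end{equation}

\begin{proposition}[proved in Section \ref{sec:comp}]\label{prop:comp}
Stable solutions satisfy $\int_\Gamma|u'|\le C$, where $C$ depends only on $\Omega$. Suppose that stable solutions $u_\e$ converge to $\chi$ in $L^1(\Gamma)$ along a sequence $\e\to0$, and that either \eqref{H2} holds or $|\chi|=1$ a.e. Then $\chi\in\cS$, $|u_\e'|\rightharpoonup|\chi'|$, and $u_\e-\chi=O(\e)$ uniformly on compact sets without vortices.
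\end{proposition}

\begin{proposition}[proved in Section \ref{sec:bar}]\label{prop:exist}
Let $\chi^-\le\chi^+$ be configurations with no common vortex, such that all $F_j(\chi^-)$ are negative and all $F_j(\chi^+)$ are positive. Then for small $\e$ there is a stable solution with $\chi^--o(1)\le u_\e\le\chi^++o(1)$, locally uniformly away from the vortices of $\chi^\pm$.
\end{proposition}

\begin{proposition}[proved in Section \ref{sec:uni}]\label{prop:uni}
Let $\chi\in\cS$ be nondegenerate. Let $u_\e$ and $\tilde u_\e$ be solutions which equal $\chi+O(\e)$ locally uniformly away from the vortices. Then $\tilde u_\e\le u_\e$ for small $\e$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (b) follows from Proposition \ref{prop:comp} and the compactness of $BV(\Gamma)$ in $L^1(\Gamma)$. Part (c) follows from Proposition \ref{prop:comp} and two applications of Proposition \ref{prop:uni}.

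We prove (a). If $m=0$, apply Proposition \ref{prop:exist} with $\chi^\pm=\chi$. Otherwise, fix a small closed cube centered at $0$ in which $0$ is the only minimizer of $W(\chi_x)$. Let $x^\lambda$ minimize
\[
W_\lambda(x)=W(\chi_x)-2\lambda\textstyle\sum_jx_j
\]
in this cube. Then $x^\lambda\to0$ as $\lambda\to0$, so $F_j(\chi_{x^\lambda})=\lambda$ for all $j$ when $|\lambda|$ is small.

Let $\lambda>0$, and denote componentwise maxima and minima by $\vee$ and $\wedge$. By \eqref{coop},
\[
W_\lambda(x\vee0)-W_\lambda(x)\le W_\lambda(0)-W_\lambda(x\wedge0).
\]
The right side is negative unless $x\wedge0=0$. Hence $x^\lambda\ge0$. If some $x_j^\lambda$ vanished, \eqref{coop} would give $\lambda=F_j(\chi_{x^\lambda})\le F_j(\chi)=0$. Thus all components of $x^\lambda$ are positive. In the same way, all those of $x^{-\lambda}$ are negative. Proposition \ref{prop:exist} applies to $\chi^\pm=\chi_{x^{\pm\lambda}}$, and we conclude by letting $\lambda=\lambda(\e)$ tend to $0$ slowly enough.
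\end{proof}

\subsection{Plan of the paper}
The remaining sections are the following.
\begin{itemize}
\item[2.] The renormalized energy and its first two derivatives.
\item[3.] A $BV$ estimate. Limits of stable solutions.
\item[4.] Barriers built from the layer solution.
\item[5.] Uniqueness by sliding. Counting stable solutions.
\item[6.] Domains near the disk, and two counterexamples.
\item[7.] Convex domains in higher dimensions.
\end{itemize}

\section{The renormalized energy and its first two derivatives}\label{sec:W}

Let $\Lambda$ be the Dirichlet-to-Neumann operator of $\Omega$. Identifying harmonic functions with their traces, we write \eqref{pde} as
\[
\cN(u):=\Lambda u-\tfrac1\e f(u)=0\quad\text{on }\Gamma .
\]
In any dimension, $\Lambda w\ge0$ at a maximum point of $w$. We fix $t_*\in(0,1)$ and $\kappa>0$ such that $f'(t)\le-\kappa$ for $|t|\ge t_*$.

In this section $n=2$. For $s,t$ on the same component of $\Gamma$, of length $\ell$, put
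\[
\mathcal L(s,t)=\frac1\pi\log\Big|\frac\ell\pi\sin\frac{\pi(s-t)}\ell\Big|.
\]
For $s,t$ on different components put $\mathcal L=0$. Let $H=\de_s\mathcal L$ and $K_0=\de_tH$. The half-Laplacian of $\Gamma$ is $\Lambda_0u(s)=\mathrm{p.v.}\!\int H(s,t)u'(t)\,dt$. We write $|D|$ for the half-Laplacian of $\R$. The next fact is well known \cite{Ed,GPPS}, and we only recall the reason for it.

\begin{lemma}\label{lem:S}
We have $\Lambda=\Lambda_0+S$, where $S$ is an integral operator with a symmetric kernel $S(s,t)\in C^\infty(\Gamma\times\Gamma)$.
\end{lemma}

\begin{proof}
Both $\Lambda$ and $\Lambda_0$ have smooth kernels off the diagonal, so it suffices to work on a short arc $I$. Replace $\Omega$ by a smooth simply connected subdomain which agrees with it near $\overline I$. The two Green's functions differ by a function which is harmonic in each variable and vanishes on $I$. Hence the kernel of $\Lambda$ changes by a smooth function on $I\times I$. If $\varphi$ maps the subdomain conformally onto a half-plane, its Dirichlet form is $-\frac1\pi\iint\log|\varphi(s)-\varphi(t)|\,u'(s)u'(t)$. Finally, $\frac1\pi\log|\varphi(s)-\varphi(t)|-\mathcal L(s,t)$ is smooth on $I\times I$.
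\end{proof}

Clearly $S1=0$ and $K=K_0-S$, and
\begin{equation}\label{form}
\langle\Lambda u,\phi\rangle=\frac12\iint K(s,t)\,(u(s)-u(t))(\phi(s)-\phi(t))\,ds\,dt .
\end{equation}
Near the diagonal, $K-\frac1{\pi(s-t)^2}$ is smooth. Together with Hopf's lemma, this gives $K\ge c_0>0$. Since $\Lambda_0$ commutes with differentiation, the operator
\[
Tu:=\Lambda u'-(\Lambda u)'=Su'-(Su)'
\]
also has a smooth kernel.

Inserting $K=\de_s\de_t\mathcal L-S$ in \eqref{defW} and integrating, we get
\begin{equation}\label{W}
W(\chi)=-4\sum_{i<j}d_id_j\mathcal L(p_i,p_j)+\tfrac12\langle S\chi,\chi\rangle .
\end{equation}
The same computation applies if the radius $\rho$ is replaced by $\rho_j$ at $p_j$, with $\frac2\pi\sum_j\log\frac1{2\rho_j}$ as the subtracted term. Since $K\,ds\,dt$ is conformally invariant, a conformal map $\Psi$ therefore gives
\begin{equation}\label{cov}
W^{\Psi(\Omega)}(\chi\circ\Psi^{-1})=W^{\Omega}(\chi)+\frac2\pi\sum_j\log|\Psi'(p_j)| .
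\end{equation}
For the unit disk $S=0$. Thus \eqref{W} and \eqref{cov} give the formula for simply connected domains stated in the introduction.

Since $\de_{x_j}\chi_x=2\delta_{p_j}$ at $x=0$, differentiation of \eqref{W} yields
\begin{equation}\label{F}
F_j=2\sum_{i\ne j}d_iH(p_j,p_i)+S\chi(p_j).
\end{equation}
A second differentiation yields \eqref{coop}. Translating all vortices together in \eqref{F}, we find $\sum_iM_{ji}d_i=T\chi(p_j)$. Hence, for $x\in\R^m$ and $\xi_i=d_ix_i$,
\begin{align}
(Mx)_j&=\xi_j\,T\chi(p_j)+2\sum_{i\ne j}d_iK(p_i,p_j)(\xi_j-\xi_i),\label{Mx}\\
x\cdot Mx&=\sum_jd_j\xi_j^2\,T\chi(p_j)+\sum_{i\ne j}d_id_jK(p_i,p_j)(\xi_i-\xi_j)^2.\label{xMx}
\end{align}
By \eqref{coop} and the Perron--Frobenius theorem, the lowest eigenvalue of $M$ is simple, and it is the only eigenvalue having an eigenvector with positive entries.

Taking $x=\one:=(1,\dots,1)$ in \eqref{xMx}, we obtain
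\begin{equation}\label{bound}
\one\cdot M\one\le Cm-8\sum_{d_i=1,\,d_j=-1}K(p_i,p_j)\le Cm-2c_0m^2 .
\end{equation}
So a stable configuration has a bounded number of vortices. They are uniformly separated, because consecutive vortices have opposite signs. It follows that $\cS$ is compact.

\section{A $BV$ estimate. Limits of stable solutions}\label{sec:comp}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $u$ be stable and $v=u'$. The form
\[
Q(\phi)=\langle\Lambda\phi,\phi\rangle-\frac1\e\int_\Gamma f'(u)\phi^2
\]
is nonnegative on Lipschitz functions. Differentiating the equation gives $\Lambda v-\frac1\e f'(u)v=Tu$. From this and \eqref{form} we get, for smooth $\xi$,
\begin{align}
Q(\xi v)&=\int\xi^2v\,Tu+\frac12\iint K(s,t)(\xi(s)-\xi(t))^2v(s)v(t),\label{Qxi}\\
Q(|v|)&=\int v\,Tu-4\iint K(s,t)\,v_+(s)v_-(t).\label{Qabs}
\end{align}

\smallskip
{\it Step 1. The $BV$ estimate.} We have $|Tu|\le C$ and $\int v_+=\int v_-=\frac12\|v\|_{L^1}$. Thus \eqref{Qabs} gives
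\[
c_0\|v\|_{L^1}^2\le4\iint K\,v_+(s)v_-(t)\le C\|v\|_{L^1}.
\]
Consequently
\begin{equation}\label{BV}
\|v\|_{L^1}+\iint K\,v_+(s)v_-(t)\le C .
\end{equation}

\smallskip
{\it Step 2. The limit is a configuration.} Now let $u=u_\e\to\chi$, so that $\chi\in BV(\Gamma)$. For smooth $\phi$,
\[
\int f(u)\phi=\e\int u\,\Lambda\phi\to0,\qquad\int f'(u)\phi^2\le\e\langle\Lambda\phi,\phi\rangle\to0 .
\]
Hence $f(\chi)=0$ and $f'(\chi)\le0$ a.e. Under \eqref{H2} this forces $|\chi|=1$. In either case $\chi$ is a configuration.

\smallskip
{\it Step 3. No variation is lost.} Along a subsequence, $v_\pm\rightharpoonup(\chi')_\pm+\sigma$ for a single measure $\sigma\ge0$. By \eqref{BV} and lower semicontinuity, $\iint K\,d\sigma\,d\sigma<\infty$, where $K=+\infty$ on the diagonal. Divide $\Gamma$ into $N$ arcs $I$ of length at most $C/N$. Then
\[
\iint K\,d\sigma\,d\sigma\ge cN^2\sum_I\sigma(I)^2\ge cN\sigma(\Gamma)^2 .
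\]
Letting $N\to\infty$ we get $\sigma=0$. Thus $|v|\rightharpoonup|\chi'|$, and $u\to\chi$ locally uniformly away from the vortices.

\smallskip
{\it Step 4. The rate.} Let $I$ be an open arc whose closure has no vortices, with $\chi=1$ on $I$, say. For small $\e$, the function $w=1-u\in[0,2]$ satisfies $\Lambda w\le-\kappa w/\e$ in $I$. Take a smooth $\beta\ge0$ which equals $2$ outside $I$ and vanishes on a given compact subset of $I$. A positive maximum of $w-\beta$ is attained in $I$, and there $\Lambda w\ge\Lambda\beta$. Hence $w-\beta\le\e\|\Lambda\beta\|_\infty/\kappa$ on $\Gamma$. This proves that $u-\chi=O(\e)$ locally away from the vortices.

\smallskip
{\it Step 5. The first variation.} Let $\xi$ be smooth, equal to $1$ near $p_j$ and to $0$ near the other vortices. Multiplying the equation by $\xi v$, we obtain
\[
\frac12\iint H(s,t)(\xi(s)-\xi(t))v(s)v(t)+\int\xi v\,Su=\frac1\e\int\xi'G(u).
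\]
The right side is $O(\e)$ by Step 4. The kernel on the left is continuous and vanishes at the points $(p_i,p_i)$. Since $v\rightharpoonup2\sum_id_i\delta_{p_i}$ and $Su\to S\chi$ uniformly, the left side tends to $2d_jF_j$ by \eqref{F}. Thus $F_j=0$.

\smallskip
{\it Step 6. The second variation.} Given $x\in\R^m$, take $\xi$ smooth and equal to $d_jx_j$ near each $p_j$. The kernel in \eqref{Qxi} is continuous and vanishes at the points $(p_i,p_i)$. By \eqref{xMx}, $0\le Q(\xi v)\to2\,x\cdot Mx$. Hence $\chi\in\cS$.
\end{proof}

\section{Barriers built from the layer solution}\label{sec:bar}

The first two lemmas hold in every dimension. All barriers are of class $C^{2,\alpha}(\Gamma)$.

\begin{lemma}\label{lem:cp}
\begin{enumerate}
\item[(i)] Suppose that $\cN(a)\le\cN(b)$, and that at each point $a\le-t_*$ or $b\ge t_*$. Then $a\le b$.
\item[(ii)] If $a\le b$ and $\cN(a)<\cN(b)$, then $a<b$.
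\item[(iii)] If $a\le b$ and $\cN(a)<0<\cN(b)$, there is a stable solution between $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a maximum point of $a-b$ we have $\Lambda a\ge\Lambda b$. This gives (ii). If in (i) the maximum were positive, both values would lie in $(-\infty,-t_*]$ or both in $[t_*,\infty)$. Then $f(a)<f(b)$, so $\cN(a)>\cN(b)$ at that point, a contradiction.

For (iii), let $\Pi_s$ be the projection of $\R$ onto $[a(s),b(s)]$, and replace $f(t)$ by $f(\Pi_st)+\Pi_st-t$. The corresponding energy is coercive and has a minimizer $u$. Testing its equation with $(u-b)_+$ and $(a-u)_+$ gives $a\le u\le b$. So $u$ solves \eqref{pde}, and $a<u<b$ by (ii). Hence $u$ minimizes the original energy under uniformly small perturbations, and it is stable.
\end{proof}

We will use (i) when $a\to\chi^-$ and $b\to\chi^+$ locally uniformly away from the respective jump sets, where $\chi^-\le\chi^+$ take the values $\pm1$ and have disjoint jump sets. The interiors of $\{\chi^-=-1\}$ and $\{\chi^+=1\}$ then cover $\Gamma$, so the pointwise alternative in (i) holds for small $\e$.

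The next lemma shows that the sign of $\cN$ matters only near the transitions.

\begin{lemma}\label{lem:corr}
Let $Z\subset\Gamma$ be closed and let $|w_\e|\to1$ locally uniformly in $\Gamma\setminus Z$. Suppose that $\cN(w_\e)\ge-C$ on $\Gamma$, and that $\cN(w_\e)\ge c>0$ in a fixed neighborhood $O$ of $Z$. Then there is $b_\e=w_\e+O(\e)$ with $\cN(b_\e)>0$ on $\Gamma$ for small $\e$. The analogous statement holds for subsolutions.
\end{lemma}

\begin{proof}
Take a smooth $\zeta\ge0$ which vanishes near $Z$ and equals $1$ outside $O$. For fixed $C_0>0$ and small $\e$, the inequality $f'\le-\kappa$ applies on the support of $\zeta$, and gives
\begin{equation}\label{corr}
\cN(w_\e+C_0\e\zeta)\ge\cN(w_\e)+C_0(\kappa\zeta+\e\Lambda\zeta).
\end{equation}
It suffices to choose $C_0=(C+1)/\kappa$.
\end{proof}

We use the following result of Cabr\'e and Sol\`a-Morales \cite[Theorems 1.2 and 1.6]{CS}. Under \eqref{H1} there is an increasing solution $U$ of $|D|U=f(U)$ in $\R$ with $U(\pm\infty)=\pm1$. If $V$ is its bounded harmonic extension to the upper half-plane, then
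\begin{equation}\label{layer}
U'(s)\le\frac C{1+s^2},\qquad|\nabla V(s,y)|\le\frac C{1+|(s,y)|}.
\end{equation}

\begin{lemma}\label{lem:app}
Let $n=2$ and let $\chi$ be a configuration. There are functions $w_\e$, converging to $\chi$ locally uniformly away from the vortices, such that $\cN(w_\e)$ is uniformly bounded. Near each $p_j$, $\cN(w_\e)$ converges uniformly to a continuous function whose value at $p_j$ is $F_j(\chi)$.
\end{lemma}

\begin{proof}
Take disjoint short arcs $I_j\ni p_j$, identified with real intervals, and cutoff functions $\eta_j\in C_c^\infty(I_j)$ equal to $1$ near $p_j$. Put
\[
U_j(s)=U\big(d_j(s-p_j)/\e\big),\qquad w_\e=\sum_j\eta_jU_j+\Big(1-\sum_j\eta_j\Big)\chi .
\]
By \eqref{layer}, away from $p_j$ we have $|U_j|=1+O(\e)$ and $U_j'=O(\e)$. So $f(w_\e)/\e$ is bounded away from the vortices. Outside the arcs, $\Lambda w_\e$ is clearly bounded. In $I_j$, Lemma \ref{lem:S} gives
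\[
\Lambda w_\e(s)=\frac{\eta_j(s)}\e f(U_j(s))+\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\eta_j(s)-\eta_j(t)}{(s-t)^2}U_j(t)\,dt+r_\e(s).
\]
Here $r_\e$ is a fixed smooth function plus integrals of the $\eta_iU_i$ against smooth kernels. All three terms are bounded away from $p_j$.

Near $p_j$, $\cN(w_\e)$ is the sum of the last two terms, and the integral is not singular. By dominated convergence, this sum converges uniformly to the same expression with each $U_i$ replaced by its limit. That is, it converges to
\[
\Lambda\chi(s)-|D|\sign\big(d_j(\cdot-p_j)\big)(s)=2\sum_id_iH(s,p_i)+S\chi(s)-\frac{2d_j}{\pi(s-p_j)} .
\]
By \eqref{F}, this function extends continuously to $p_j$ with value $F_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Lemmas \ref{lem:app} and \ref{lem:corr} give $a_\e\to\chi^-$ and $b_\e\to\chi^+$ with $\cN(a_\e)<0<\cN(b_\e)$. Apply parts (i) and (iii) of Lemma \ref{lem:cp}.
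\end{proof}

\section{Uniqueness by sliding. Counting stable solutions}\label{sec:uni}

The idea is to move the vortices of an exact solution along the first eigenvector of $M$. This produces a continuous family of strict supersolutions.

\begin{proof}[Proof of Proposition \ref{prop:uni}]
If $m=0$, use Lemma \ref{lem:cp}(i). Otherwise choose $x$ with positive entries such that $Mx$ has positive entries. Take $\xi$ smooth and equal to $\xi_j=d_jx_j$ near each $p_j$, and let $\Phi_\tau$ be the flow of $\xi\de_s$. Define
\[
B_\tau u=\Lambda(u\circ\Phi_\tau)-\Phi_\tau'\,(\Lambda u)\circ\Phi_\tau .
\]
The function $H(s,t)-\Phi_\tau'(s)H(\Phi_\tau(s),\Phi_\tau(t))$ is smooth in $(\tau,s,t)$. By Lemma \ref{lem:S} and an integration by parts, $B_\tau$ has a kernel which is smooth in $(\tau,s,t)$. Thus $B_\tau u=\tau Bu+O(\tau^2)$ uniformly for $|u|\le1$, where $Bu=\Lambda(\xi u')-(\xi\Lambda u)'$ also has a smooth kernel. For $s$ near $p_j$,
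\[
Bu(s)=\xi_j\,Tu(s)+\int K(s,t)(\xi_j-\xi(t))\,u'(t)\,dt .
\]
By \eqref{Mx}, $B\chi(p_j)=(Mx)_j>0$. Hence $B\chi\ge2c>0$ on a neighborhood $O$ of the vortices. We take $O$ so small that $\xi'=0$ near $\overline O$.

Write $u=u_\e$. The equation gives
\[
\cN(u\circ\Phi_\tau)=(\Phi_\tau'-1)(\Lambda u)\circ\Phi_\tau+B_\tau u .
\]
For small $\tau>0$ the first term vanishes in $O$. It is $O(\tau)$ outside $O$, because $\Lambda u=f(u)/\e$ is bounded away from the vortices. Also $Bu\to B\chi$ uniformly. So there is $\tau_0>0$ such that, for $0<\tau\le\tau_0$ and all small $\e$,
\[
\cN(u\circ\Phi_\tau)\ge c\tau\ \text{ in }O,\qquad\cN(u\circ\Phi_\tau)\ge-C\tau\ \text{ on }\Gamma .
\]
Take $\zeta$ and $C_0$ as in the proof of Lemma \ref{lem:corr}. Decrease $\tau_0$ so that the sets $\Phi_\tau(\operatorname{supp}\zeta)$ stay away from the vortices. The computation \eqref{corr}, with $C_0\tau$ in place of $C_0$, shows that
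\[
b_\tau=u\circ\Phi_\tau+C_0\tau\e\zeta
\]
satisfies $\cN(b_\tau)>0$ for $0<\tau\le\tau_0$ and all $\e$ below a threshold independent of $\tau$.

As $\e\to0$, $b_{\tau_0}$ converges to $\chi_{\tau_0x}\ge\chi$, which has no vortex in common with $\chi$. By Lemma \ref{lem:cp}(i), $\tilde u_\e\le b_{\tau_0}$ for small $\e$. Fix such an $\e$. The set of $\tau\in(0,\tau_0]$ with $\tilde u_\e\le b_\tau$ is closed, and it is open by Lemma \ref{lem:cp}(ii). It is therefore the whole interval. Letting $\tau\to0$ gives $\tilde u_\e\le u_\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
(a) The set $\cS$ is compact and discrete, hence finite. It coincides with the set of local minimizers. Theorem \ref{thm:main}(a) gives a family of stable solutions for each $\chi\in\cS$, and these families are distinct for small $\e$. Further stable solutions along a sequence $\e\to0$ would contradict parts (b) and (c) of the theorem.

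(b) Let $\Psi=\mathrm{id}+P$, where $\|P\|_{C^3}\le1/2$ on a disk containing $\overline\Omega$. By \eqref{cov}, the quantity $\one\cdot M\one$ changes by at most $Cm$. So \eqref{bound} gives a bound $m\le m_0$ for the stable configurations of $\Psi(\Omega)$, independent of $P$. Let $N=2m_0$.

The tangential derivative of $\log|\Psi'|$ is $\operatorname{Re}(\mathbf t\,\Psi''/\Psi')$, where $\mathbf t$ is the unit tangent. By Hermite interpolation, we can vary $P$ among polynomials of degree at most $N$ so as to keep all $P'(p_j)$ fixed and change the $P''(p_j)$ arbitrarily. Hence $(P,\chi)\mapsto\nabla W$ is a submersion for each $m\le m_0$. By the parametric transversality theorem, for almost every $P$ all critical points with $m\le m_0$ have an invertible Hessian.

(c) Now $W$ is real analytic. Let $Z\subset\cS$ be the compact set of stable configurations which are not isolated as critical points. Suppose that $Z\ne\emptyset$, and let $\chi$ maximize $\int_\Gamma\chi$ on $Z$. Then $M(\chi)$ is singular, and its kernel is spanned by a vector with positive entries.

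The $m-1$ components of the equation $\nabla W=0$ orthogonal to the kernel define an analytic curve through $\chi$, tangent to the kernel. The remaining component has a nonisolated zero on this curve, so it vanishes identically there. Along the curve, $M$ annihilates the tangent vector, which has positive entries. Hence $M\ge0$ there, and the curve lies in $Z$. But $\int_\Gamma\chi$ is strictly monotone along it, a contradiction.

Thus every element of $\cS$ is an isolated critical point. So $\cS$ is finite and local minimizers are strict.
\end{proof}

\section{Domains near the disk, and two counterexamples}

In this section we transfer the problem to the unit circle, where it reads $\Lambda_0u=\e^{-1}e^hf(u)$. Every smooth $h$ with $1+\Lambda_0h>0$ arises from a uniformly convex domain. Indeed, define $\psi$ by $\log|\psi'|=h$ on the circle. Then $\operatorname{Re}(1+z\psi''/\psi')=1+\Lambda_0h>0$ there, which is the classical criterion for a convex conformal map.

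Label the vortices $\theta_1<\dots<\theta_{2k}<\theta_1+2\pi$ and extend the labels periodically. By \eqref{W} and \eqref{cov},
\[
\frac\pi2W=\sum_jh(\theta_j)-2\sum_{i<j}(-1)^{i+j}\log\Big|2\sin\frac{\theta_i-\theta_j}2\Big| .
\]
Thus a configuration is stable exactly when
\begin{gather}
h'(\theta_j)=a_j(\theta):=\sum_{i\ne j}(-1)^{i+j}\cot\frac{\theta_j-\theta_i}2\quad\text{for all }j,\label{crit}\\
\sum_jh''(\theta_j)\xi_j^2+\frac12\sum_{i<j}(-1)^{i+j}(\xi_i-\xi_j)^2\csc^2\frac{\theta_i-\theta_j}2\ge0\quad\text{for all }\xi.\label{hess}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
(a) Take $\xi_j=(-1)^j$ in \eqref{hess}. For fixed $l$, the mean of $\theta_{j+l}-\theta_j$ over $j$ is $l\pi/k$. With $l$ running over $1,3,\dots,2k-1$, Jensen's inequality gives
\begin{equation}\label{jensen}
\sum_jh''(\theta_j)\ge\sum_l\sum_j\csc^2\frac{\theta_{j+l}-\theta_j}2\ge2k\sum_l\csc^2\frac{l\pi}{2k}=2k^3 .
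\end{equation}
Hence $A\ge k^2$. If $A<1$, then $\cS=\{\pm1\}$ and Corollary \ref{cor:count}(a) applies.

For optimality take $\psi'(z)=\exp(-Az^{2k}/(4k^2))$ with $A$ slightly larger than $k^2$. The map $\psi$ is injective on the closed disk because $\operatorname{Re}\psi'>0$, and $h''=A\cos2k\theta$. The points $\theta_j=j\pi/k$ satisfy \eqref{crit}. By symmetry $\one$ is an eigenvector of $M$. By the computation \eqref{jensen}, its eigenvalue has the sign of $A-k^2$. So $M>0$, and Theorem \ref{thm:main}(a) applies.

(b) Let $v=u_\theta$. Then $\Lambda_0v-\e^{-1}e^hf'(u)v=h'\Lambda_0u$. Let $2\omega\in(0,\pi]$ be the angular distance between $\theta$ and $\theta'$, and put
\[
E(\theta,\theta')=(h'(\theta)-h'(\theta'))\cot\frac{\theta-\theta'}2 .
\]
As in \eqref{Qabs}, stability tested with $|v|$ gives
\[
4\iint\csc^2\omega\;v_+(\theta)v_-(\theta')\le\iint E(\theta,\theta')\,v(\theta)v(\theta').
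\]
Integrating $h''\le A$ over each of the two arcs joining $\theta$ and $\theta'$, we find
\[
-2A(\pi-\omega)\cot\omega\le E\le2A\,\omega\cot\omega\le2A .
\]
Since $\int v_+=\int v_-$, it follows that
\[
\iint\csc^2\omega\,\big(1-Ag(\omega)\big)\,v_+(\theta)v_-(\theta')\le0,
\]
where $g(\omega)=\sin^2\omega+(\pi-\omega)\sin\omega\cos\omega$. For $\omega\le\pi/3$ we have $g\le\frac\pi2+\sin^2\omega\,(1-\cos\omega)\le\frac\pi2+\frac38<2$. For $\omega\ge\pi/3$ we have $g\le1+\frac{\pi\sqrt3}6<2$. Hence $A\le1/2$ forces $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
Let $\xi$ be a coordinate vector in \eqref{hess}. At every vortex of a stable configuration with $m$ vortices we obtain
\begin{equation}\label{half}
h''(\theta_j)\ge\frac12\sum_{l=1}^{m-1}(-1)^{l+1}\csc^2\frac{\theta_{j+l}-\theta_j}2\ge\frac12 .
\end{equation}
The last inequality holds because there is an odd number of terms, whose absolute values are at least $1$ and first decrease and then increase.

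Choose $\theta^*\in\R^{2k}$ close to $(j\pi/k)_j$ with the following property. For every nonempty proper subset $J$ of even size and every $j\in J$, the quantity $a_j$ computed for the configuration $(\theta_i^*)_{i\in J}$ differs from $a_j(\theta^*)$. This is possible, since each of these finitely many differences is an analytic function which depends nontrivially on the omitted points.

The $a_j$ vanish at equally spaced points. So there is a smooth $h_*$, as small as we wish in $C^3$, with $h_*'(\theta_j^*)=a_j(\theta^*)$ for all $j$. We require $h_*''<1/2$ and $1+\Lambda_0h_*>0$. Take an even $\beta\in C_c^\infty(-1,1)$ and put
\[
h_\delta(\theta)=h_*(\theta)+\delta^2\sum_j\beta\big((\theta-\theta_j^*)/\delta\big).
\]
We fix $\beta''(0)$ so large that $\theta^*$ is a nondegenerate local minimizer for $h_\delta$. Theorem \ref{thm:main}(a) then gives nonconstant stable solutions. As $\delta\to0$, $h_\delta$ is bounded in $C^2$ and converges to $h_*$ in $C^{1,1/2}$. So the domain is uniformly convex for small $\delta$.

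Suppose that, along a sequence $\delta\to0$, there were nonconstant stable configurations with $m\ne2k$. By \eqref{jensen} their vortices are uniformly separated. By \eqref{half} each vortex lies within $\delta$ of some $\theta_j^*$. A subsequence thus converges to $(\theta_i^*)_{i\in J}$, with $J$ a nonempty proper subset of even size. Passing to the limit in \eqref{crit} contradicts the choice of $\theta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Write $y=\cos\theta$ and $\chi_0=\sign y$. Put
\[
h_0=\tfrac14\cos2\theta,\qquad h=h_0+\delta(\gamma y^3-y^5).
\]
We will fix $\gamma>0$ small, and then $\delta>0$ small. The domain is uniformly convex, since $1+\Lambda_0h_0\ge1/2$.

\smallskip
{\it Step 1. There is no nonconstant local minimizer.} We have $h_0''\le1$, with equality only at $\pm\pi/2$. By \eqref{jensen}, the only nonconstant stable configurations for $h_0$ are $\pm\chi_0$. By the same estimate and compactness, those for $h$ are close to $\pm\chi_0$ when $\delta$ is small. Since $W(-\chi)=W(\chi)$, it suffices to work near $\chi_0$.

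For $h_0$ at $\chi_0$ we have $M\one=0$ and $M_{12}<0$. So, near $\chi_0$ and for small $\delta$, $W$ is strictly convex in the direction $(1,-1)$. It is also invariant under $\theta\mapsto-\theta$, which exchanges the two displacements. Hence its critical points near $\chi_0$ have the form $\chi^r=\sign(y-r)$. A direct computation gives
\[
\frac\pi4\,\frac d{dr}W(\chi^r)=r^2\Big(3\delta\gamma-\frac r{1-r^2}-5\delta r^2\Big).
\]
Near $0$ the bracket is strictly decreasing and has one zero $r_\delta>0$. Thus $r=0$ is an inflection point, $r_\delta$ is a local maximum, and neither is a local minimum.

We also see that $\chi^-:=\chi^{r_\delta/2}\le\chi_0$ has $F_1=F_2<0$. By Section \ref{sec:bar}, there are strict subsolutions converging to $\chi^-$. In view of Lemma \ref{lem:cp}, it remains to find strict supersolutions converging to $\chi_0$.

\smallskip
{\it Step 2. An exact solution for $h_0$.} For $0<\rho<1$ let $P_\rho=\frac4\pi\operatorname{Re}\arctan(\rho z)$; explicit solutions of this kind appear in \cite{DPM}. On the circle,
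\[
P_\rho=\frac2\pi\arctan\frac{2\rho y}{1-\rho^2},\qquad\Lambda_0P_\rho=\frac{1+\rho^2}{\pi(1-\rho^2)}\sin\pi P_\rho .
\]
By our hypotheses, $f(t)$ is comparable to $\sin\pi t$ on $[0,1]$. So, for a large fixed $L$, the functions $P_{1-L\e}\le P_{1-\e/L}$ are a subsolution and a supersolution of the problem with weight $e^{h_0}$ in the right half-disk, with zero values on the diameter. Take a solution between them and reflect it oddly. We obtain $u_0$ with $\Lambda_0u_0=\e^{-1}e^{h_0}f(u_0)$ and with $\tan(\pi u_0/2)$ comparable to $y/\e$. Hence
\[
\frac1C\,\frac{y^2}{y^2+\e^2}\le y\,\Lambda_0u_0\le C,\qquad|u_0|\ge\frac{1+t_*}2\ \text{ for }|y|\ge C\e .
\]

\smallskip
{\it Step 3. The supersolution.} Put $\widehat\cN(w)=\Lambda_0w-\e^{-1}e^hf(w)$, which has the sign of $\cN(w)$. Since $\widehat\cN(u_0)=(1-e^{h-h_0})\Lambda_0u_0$,
\[
\delta^{-1}\widehat\cN(u_0)\ge\frac1C\,\frac{y^6}{y^2+\e^2}-C\gamma y^2 ,
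\]
with $C$ independent of $\gamma,\delta\in(0,1)$. Fix a smooth $b\ge0$, $b\not\equiv0$, supported in $\{|y|>1/2\}$. Let $\beta=C_1\gamma y^2-\sqrt\gamma\,b$ and $w=u_0+\e\delta\beta$. For some $\tilde u$ between $u_0$ and $w$,
\[
\delta^{-1}\widehat\cN(w)=\delta^{-1}\widehat\cN(u_0)+\e\Lambda_0\beta-e^hf'(\tilde u)\beta .
\]
Fix $C_1$ so large that $\kappa e^hC_1\ge C$.

Consider first the set $|y|\le1/4$. There $-\Lambda_0b\ge c>0$, so $\Lambda_0\beta\ge c\sqrt\gamma/2$ for small $\gamma$. The sum of the other two terms is nonnegative if $|y|\ge C\e$, by the choice of $C_1$, and it is at least $-O(\e^2)$ if $|y|\le C\e$. On the set $|y|\ge1/4$ the right side is at least $c-O(\sqrt\gamma)-O(\e)$.

Hence we can fix $\gamma$, independently of $\delta$, so that $\widehat\cN(w)>0$ for small $\e$. Since $w\to\chi_0$ locally uniformly away from the vortices, the proof is complete.
\end{proof}

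\section{Convex domains in higher dimensions}

When $n\ge3$, the boundary of a uniformly convex domain is connected and has positive Ricci curvature. This leads to an estimate whose constant does not depend on the nonlinearity. In this section $D$ is the Euclidean gradient.

\begin{proposition}\label{prop:ric}
Let $n\ge3$ and let $\Omega$ be uniformly convex. There is $C=C(\Omega)$ such that every stable solution of \eqref{pde} satisfies
\[
\|Du\|_{L^2(\Omega)}+\|u-c\|_{L^2(\Gamma)}\le C\|u-c\|_{L^1(\Gamma)}\qquad\text{for all }c\in\R .
\]
\end{proposition}

\begin{proof}
Use normal coordinates in a collar $\Gamma\times[0,2\rho]$, with $t=\dist(\cdot,\Gamma)$. The Euclidean metric is $dt^2+g_t$. Let $J$ be its volume density with respect to $dt^2+g_0$, and let $a=Jg_t^{-1}$. From now on $\nabla$, $\Delta_\Gamma$, norms of tangential tensors, and integrals in the collar refer to the fixed metric $g_0$.

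At $t=0$ we have $J=1$ and $a=g_0^{-1}$. Hence $\nabla J$, $\Delta_\Gamma J$, and $\Delta_\Gamma a$ are $O(t)$. With $\omega=\nabla u$, the equation reads
\begin{equation}\label{fermi}
(Ju_t)_t+\nabla_i(a^{ij}\omega_j)=0,\qquad-\omega_t=\tfrac1\e f'(u)\,\omega\ \text{ at }t=0 .
\end{equation}
Let $\eta(t)$ be a cutoff function equal to $1$ on $[0,\rho]$ and vanishing near $2\rho$. Put
\begin{gather*}
I=\int\eta^2\big(J|\omega_t|^2+a^{ij}\nabla_i\omega\cdot\nabla_j\omega\big)+2\eta\eta'J\,\omega\cdot\omega_t,\\
X=\int_\Omega\dist(\cdot,\Gamma)\,|Du|^2 .
\end{gather*}
Stability, tested with the Lipschitz function $\eta|\omega|$, and Kato's inequality give
\begin{equation}\label{kato}
\frac1\e\int_\Gamma f'(u)|\omega|^2\le I+CX .
\end{equation}

Next apply $\nabla_k$ to \eqref{fermi}. Use $\nabla_k\nabla_iY^i=\nabla_i\nabla_kY^i-\Ric_{kj}Y^j$ and $\nabla_k\omega_j=\nabla_j\omega_k$. Multiply by $\eta^2\omega^k$ and integrate by parts, first over $\{t>\sigma\}$ and then letting $\sigma\to0$. We find
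\begin{align*}
\frac1\e\int_\Gamma f'(u)|\omega|^2={}&I+\int\eta^2\Ric(a\omega,\omega)+\int2\eta\eta'u_t\,\omega\cdot\nabla J\\
&+\frac12\int\eta^2\big(\nabla J\cdot\nabla(u_t^2)+\nabla_ka^{ij}\,\nabla^k(\omega_i\omega_j)\big).
\end{align*}
The last term equals $-\frac12\int\eta^2\big(u_t^2\,\Delta_\Gamma J+\omega_i\omega_j\,\Delta_\Gamma a^{ij}\big)$. So the last two terms are $O(X)$. Comparing with \eqref{kato}, and using $\Ric>0$ and $a=g_0^{-1}+O(t)$, we obtain $\int\eta^2|\omega|^2\le CX$.

To control $u_t$, multiply \eqref{fermi} by $t\eta^2u_t$ and integrate by parts. This gives
\[
\int(t\eta^2)_t\,\big(Ju_t^2-a(\omega,\omega)\big)=\int t\eta^2\big(J_tu_t^2+a_t(\omega,\omega)\big).
\]
Hence $\int\eta^2u_t^2\le CX$ as well, and therefore $\int_\Omega|Du|^2\le CX$.

For a small $\delta=\delta(\Omega)$, the part of $X$ where $\dist(\cdot,\Gamma)<\delta$ can be absorbed in the left side. On the rest of $\Omega$, the Poisson formula gives $|Du|\le C\|u-c\|_{L^1(\Gamma)}$. The trace and Poincar\'e inequalities finish the proof.
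\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(a)]
Let $u_\e$ be stable solutions along a sequence $\e\to0$. By Proposition \ref{prop:ric} they are bounded in $H^1(\Omega)$. So a subsequence converges in $L^2(\Gamma)$ to some $u_0\in H^{1/2}(\Gamma)$. Step 2 of Section \ref{sec:comp} is valid in any dimension and gives $|u_0|=1$. A $\pm1$-valued $H^{1/2}$ function on a connected manifold is constant, say $u_0=1$.

Put $w=1-u_\e\ge0$. We have $\int_\Gamma f(u_\e)=0$ and $f(1-w)=G''(1)w+O(w^{1+\alpha})$. Using Proposition \ref{prop:ric} with $c=1$,
\[
G''(1)\|w\|_{L^1(\Gamma)}\le C\|w\|_{L^2(\Gamma)}^{1+\alpha}\le C\|w\|_{L^1(\Gamma)}^{1+\alpha}.
\]
Since $\|w\|_{L^1(\Gamma)}\to0$, we conclude that $w=0$ for small $\e$ in the subsequence. As the original sequence was arbitrary, the theorem follows.
\end{proof}

The example in part (b) is a large cylinder with rounded edges. Each of its two ends repels a transition placed on the lateral boundary.

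\begin{proof}[Proof of Theorem \ref{thm:high}(b)]
Let $\Sigma$ be the smooth convex planar set obtained from the quadrant $\{(\sigma,y):\sigma>-2,\ y>0\}$ by rounding its corner inside $[-2,-1]\times[0,1]$. Write points of $\R^n$ as $(x',z)$, with $r=|x'|$. For $R>2$, the domain
\[
\Omega_R=\{(x',z):(R-|z|,R-r)\in\Sigma\}
\]
is smooth, bounded, and convex. Its boundary contains $\{r=R,\ |z|\le R+1\}$. We construct a strict supersolution converging to $\chi^+=\sign(z+R)$, whose jump set is $Z=\{r=R,\ z=-R\}$.

\smallskip
{\it Step 1. The approximate solution.} Put $\sigma=z+R$, $y=R-r$, $\mu=(n-2)/2$, and $\varrho=(R/r)^\mu$. If $P(\sigma,y)$ is harmonic in two variables, then in $\R^n$
\begin{equation}\label{conj}
\Delta(\varrho P)=-\mu(\mu-1)r^{-2}\varrho P .
\end{equation}
Let $V_\e=V(\sigma/\e,y/\e)$, with $V$ as in \eqref{layer}. It converges to $V_0=\frac2\pi\arctan(\sigma/y)$. Let $\eta(\sigma,y)$ be a cutoff function, equal to $1$ near the origin and supported in the open unit disk. On $\Gamma$ define $w_\e=\eta V_\e+(1-\eta)\chi^+$. Its harmonic extension is $\eta\varrho V_\e+\phi_\e$, where
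\[
-\Delta\phi_\e=\Delta(\eta\varrho V_\e)\ \text{ in }\Omega_R,\qquad\phi_\e=(1-\eta)\chi^+\ \text{ on }\Gamma .
\]
By \eqref{conj} and \eqref{layer}, the right side of this equation is bounded uniformly in $\e$ and $R$. The boundary datum is smooth and independent of $\e$. By $W^{2,p}$ estimates, $\phi_\e\to\phi^R$ in $C^1(\overline{\Omega_R})$, where $\eta\varrho V_0+\phi^R$ is the bounded harmonic extension of $\chi^+$.

On $\Gamma$ we have
\[
\Lambda w_\e=\de_\nu\phi_\e+\frac\eta\e f(V_\e)+V_\e\,\de_\nu(\eta\varrho).
\]
Thus $\cN(w_\e)$ is uniformly bounded, and near $Z$ it equals $\de_\nu\phi_\e-\mu V_\e/R$. Lemma \ref{lem:corr} will therefore give a strict supersolution once we know that
\begin{equation}\label{force}
\de_\nu\phi^R>\mu/R\quad\text{on }Z .
\end{equation}

\smallskip
{\it Step 2. Proof of \eqref{force} for some large $R$.} The functions $\phi^R$ depend only on $(\sigma,y)$ and are uniformly bounded. On bounded subsets of $\Sigma$ they satisfy
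\[
\Big(\de_\sigma^2+\de_y^2-\frac{n-2}{R-y}\,\de_y\Big)\phi^R=O(1),
\]
with fixed smooth boundary values. Along a sequence $R\to\infty$ they converge in $C^1_{\rm loc}(\overline\Sigma)$ to a function $\phi$ such that $\eta V_0+\phi$ is bounded and harmonic in $\Sigma$.

The function $q=\phi+(\eta-1)V_0$ is then bounded, harmonic, and continuous in $\overline\Sigma$. It vanishes on $\de\Sigma\cap\{y=0\}$. On the rest of $\de\Sigma$ it equals $-1-V_0<0$. By the maximum principle for bounded harmonic functions, $q<0$ in $\Sigma$. Since $q=\phi$ near the origin, Hopf's lemma gives $\de_\nu\phi(0)>0$. Hence \eqref{force} holds for some large $R$, which we fix.

\smallskip
{\it Step 3. Conclusion.} Apply the same construction after the changes $z\mapsto-z$, $u\mapsto-u$, and $f\mapsto-f(-\,\cdot)$. It gives strict subsolutions converging to $\chi^-=\sign(z-R)\le\chi^+$. By Lemma \ref{lem:cp}, for all small $\e$ the two barriers are ordered and enclose a stable solution. This solution is close to $-1$ on the bottom of $\Omega_R$ and to $1$ on the top.

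Finally, fix such an $\e$. By Schauder estimates, the two barriers remain strict when transported to any domain sufficiently close to $\Omega_R$ in $C^3$. If $g$ is the gauge function of $\Omega_R$, the domains $\{g^2+\delta|x|^2<1\}$ are uniformly convex and converge smoothly to $\Omega_R$ as $\delta\to0$. By Lemma \ref{lem:cp}(iii), they have nonconstant stable solutions for small $\delta$.
\end{proof}

\end{document}
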